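\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\PSO}{\operatorname{PSO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\HSpin}{\operatorname{HSpin}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
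\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Optimal bounds for abelian subgroups]{Optimal bounds for the depth of abelian subgroups of algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an affine algebraic group over an algebraically closed field $k$. Ofek, Reichstein and Scavia proved that a finite abelian subgroup of $G$ of order invertible in $k$ has a toral subgroup of index dividing the Grothendieck torsion index $t(G)$. We extend their theorem to all diagonalizable subgroup schemes and, for simple $G$, replace $t(G)$ by the optimal constant $t_3(G)$. We give this constant explicitly, in every characteristic, for all simple groups other than spin and half-spin groups of large rank. For those groups we identify it with an invariant of self-dual binary codes, which we bound on both sides. It follows that $t(\Spin_n)$ is the optimal constant exactly when $n\leq 14$ or $n=23,24$, and that $t(\Spin_n)/t_3(\Spin_n)$ grows faster than any power of $n$.
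\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $k$ is an algebraically closed field and $G$ is an affine group scheme of finite type over $k$. A subgroup of $G$ is \emph{toral} if it lies in a torus. Borel~\cite{borel} discovered that the existence of non-toral abelian subgroups is governed by the torsion primes. This paper concerns the quantitative problem: how small an index can one guarantee for a toral subgroup of an abelian subgroup $A\subset G$?

For a maximal torus $T$ of $G$, write $A_T=A\cap T$. We call a subgroup \emph{tame} if it is finite, abelian and of order invertible in $k$. The index of a torsor over a field is the greatest common divisor of the degrees of its finite splitting fields. The \emph{torsion index} $t(G)$ of Grothendieck~\cite{grothendieck} is the least common multiple of the indices of all $G$-torsors over extensions of $k$. Ofek, Reichstein and Scavia \cite[Theorem 1.1]{ORS} proved that for every tame $A\subset G$ some index $[A:A_T]$ divides $t(G)$. The case of groups of prime power order in characteristic $0$ is due to Reichstein and Youssin~\cite{RY}.

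Following \cite{ORS}, set
\[
\depth(A)=\gcd_T\,[A:A_T],\qquad
t_3(G)=\operatorname{lcm}\{\depth(A)\mid A\subset G\text{ tame}\}.
\]
The greatest common divisor is attained by some $T$; see \cite[Corollary 5.3]{ORS}. Thus the theorem just quoted says that $t_3(G)\mid t(G)$, and $t_3(G)$ is the smallest integer that can replace $t(G)$ in it. We improve both the hypothesis and the constant.

\subsection{Diagonalizable subgroups}
We first remove the restrictions on the order of $A$.

\begin{theorem}\label{thm.diag}
Let $G$ be an affine $k$-group and let $A\subset G$ be a diagonalizable $k$-subgroup, not necessarily finite or smooth. Then $G$ has a maximal torus $T$ such that $A/A_T$ is finite of order dividing $t(G)$. If $G$ is smooth, $T$ can be chosen so that this order divides $t_3(G)$.
\end{theorem}

The example $G=\GL_n$, where $t(G)=1$, shows that diagonalizability cannot be weakened.

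\subsection{The optimal constant for simple groups}
In characteristic $0$ one has $t_3(E_8)=60$ by \cite[Theorem 1.3 and Proposition 4.2]{ORS}, whereas $t(E_8)=2880$. The authors of \cite{ORS} propose the problem of treating all simple groups, and single out the spin groups.

To state our answer we need an invariant of binary codes. A perfect matching $M$ of $\{1,\dots,2m\}$ defines the self-dual code
\[
C_M=\{x\in\bF_2^{2m}\mid x_a=x_b\text{ for all }\{a,b\}\in M\}.
\]
For a linear code $C\subset \bF_2^{2m}$, and for $m\geq0$, set
\[
\nu(C)=\max_M\ \dim(C\cap C_M),\qquad
\nu(m)=\min\{\nu(C)\mid C=C^\perp\subset\bF_2^{2m}\}.
\]
For comparison, Totaro \cite[Theorem 0.1]{totaro-spin} proved that
\begin{equation}\label{e.totaro}
t(\Spin_{2m-1})=t(\Spin_{2m})=2^{m-\tau(m)},\qquad
\tau(m)\leq 1+\Big\lfloor\log_2\Big(\tbinom m2+1\Big)\Big\rfloor ,
\end{equation}
where the two sides of the inequality differ by at most $1$, and are equal for $m\leq 8$ and $m=12$. We write $m_{(2)}$ for the largest power of $2$ dividing $m$. Simple groups may be of any isogeny type.

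\begin{theorem}\label{thm.table}
Let $G$ be a simple $k$-group and let $\delta(G)$ be as in Table~\ref{table}. If $\Char(k)=0$, then $t_3(G)=\delta(G)$. If $\Char(k)=p>0$, then $t_3(G)$ is the prime-to-$p$ part of $\delta(G)$.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c}
\hline
$G$ & $\delta(G)$ & $t(G)$\\
\hline
$\SL_n/\mu_e$, $e\mid n$ & $\gcd(n,e^n)$ & $\gcd(n,e^n)$\\
$\Sp_{2m}$ & $1$ & $1$\\
$\PSp_{2m}$ & $2m_{(2)}$ & $2m_{(2)}$\\
$\SO_{2m-1}$, $\SO_{2m}$ & $2^{m-1}$ & $2^{m-1}$\\
$\PSO_{2m}$, $m\geq4$ & $2^{m-1}$ & $2^m$ if $m=m_{(2)}$, else $2^{m-1}$\\
$\Spin_{2m-1}$, $\Spin_{2m}$ & $2^{m-\nu(m)}$ & $2^{m-\tau(m)}$\\
$\HSpin_{12}$ & $4$ & $4$\\
$\HSpin_{16}$ & $16$ & $64$\\
$\HSpin_{2m}$, $m\geq10$ even & $2^{m-\nu(m)}$ & a multiple of $2^{m-\tau(m)}$\\
$G_2$ & $2$ & $2$\\
$F_4$, $E_6^{\rm sc}$ & $6$ & $6$\\
$E_6^{\rm ad}$ & $6$ & $54$\\
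$E_7^{\rm sc}$ & $12$ & $12$\\
$E_7^{\rm ad}$ & $12$ & $24$\\
$E_8$ & $60$ & $2880$\\
\hline
\end{tabular}
\medskip
\caption{The optimal constant and the torsion index. For the last column see \cite{totaro-E8,totaro-spin,BD}. Recall that $\HSpin_8\simeq\SO_8$.}
\label{table}
\end{table}

In particular, for an exceptional group $\delta(G)$ is the least common multiple of the coefficients of the highest root, whatever the isogeny type. The new rows are those of the spin and half-spin groups and of the adjoint groups of types $D_m$, $E_6$ and $E_7$. In characteristic $0$ the row for $E_8$ is quoted from \cite{ORS}. The other rows combine $t_3(G)\mid t(G)$ with known examples, such as those in \cite{RY} and \cite{BFM}.

The problem in \cite{ORS} is phrased in terms of $t_2(G)$, the least common multiple of the indices of $G$-torsors over the fields $k(\!(t_1)\!)\dots(\!(t_r)\!)$. If $\Char(k)$ does not divide the order of the Weyl group, then $t_2(G)=t_3(G)$ by \cite[Proposition 4.2]{ORS}, so Theorem~\ref{thm.table} gives $t_2(G)=\delta(G)$.

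\subsection{Spin groups and self-dual codes}
The link between abelian subgroups of spin groups and codes is due to Wood~\cite{wood}. In our notation, the theorem of \cite{ORS} gives $\nu(m)\geq\tau(m)=2\log_2m+O(1)$. The only earlier improvement known to us is a result of Lorenz \cite[Proposition 6.5]{lorenz} on $16$-dimensional quadratic forms over rigid fields, which implies $\nu(8)\geq6$.

\begin{theorem}\label{thm.spin}
\begin{enumerate}
\item For every $s\geq1$ we have $\nu(s2^{s-1})\geq s(s+1)/2$. For every $m\geq4$,
\[
\tfrac12(\log_2m-\log_2\log_2m)^2<\nu(m)<1+\sqrt{2m\log_2m}.
\]
\item The first values of $\nu$ are
\[
\begin{array}{c|ccccccccccccc}
m&1&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline
\nu(m)&1&2&3&3&4&5&5&6&7&7&7&7&8
\end{array}
\]
\item Let $\Char(k)\neq2$ and $n\geq3$. Then $t_3(\Spin_n)=t(\Spin_n)$ if and only if $n\leq14$ or $n\in\{23,24\}$.
\end{enumerate}
\end{theorem}

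Thus, for $G=\Spin_n$ and $\Char(k)\neq 2$, the constant $t(G)$ can be divided by $n^{(1/2-o(1))\log_2n}$, but it cannot be replaced by $t(G)^{1-\varepsilon}$ for any fixed $\varepsilon>0$.

A self-dual code $C$ of length $2m$ gives an abelian subgroup of $\Spin_{2m}$ of depth $2^{m-\nu(C)}$. For almost all $C$ we determine this depth to within a factor of $2$.

\begin{theorem}\label{thm.random}
Let $N=1\cdot3\cdots(2m-1)$ and $x_m=\sqrt{2\log_2N}$, so that $x_m\sim\sqrt{2m\log_2m}$. The proportion of self-dual codes $C\subset\bF_2^{2m}$ with $\nu(C)\in\{\lfloor x_m\rfloor,\lceil x_m\rceil\}$ tends to $1$ as $m\to\infty$.
\end{theorem}

We have not determined the order of growth of the minimum $\nu(m)$, and in this respect our solution of the problem of \cite{ORS} is incomplete.

\begin{question}
Is $\nu(m)\sim\sqrt{2m\log_2m}$?
\end{question}

A similar gap between the worst case and the typical case occurs for vertex-minors of graphs in the work of Ascoli, Frederickson, Frederickson, McFarland and Post~\cite{AFFMP}. They also treat the typical case by the second moment method.

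\section{Notation and preliminaries}

\subsection{Depth}
Reductive groups are connected by convention. We use the following facts about a tame subgroup $A\subset G$, often without comment.

\smallskip
(i) $A$ is toral if its Sylow subgroups are \cite[Proposition 5.2]{ORS}. Hence, for a prime $\ell\neq\Char(k)$, the $\ell$-part of $t_3(G)$ is the largest depth of an abelian $\ell$-subgroup.

\smallskip
(ii) If $B\subset A$, then $\depth(A)$ divides $[A:B]\depth(B)$. If $A\subset H\subset G$, the depth of $A$ in $G$ divides its depth in $H$. If $G=G_1\times G_2$, then $\depth(A)$ divides the product of the depths of the two projections of $A$.

\smallskip
(iii) Let $f\colon G\to G'$ be a surjection of reductive groups with central kernel. The maximal tori of $G$ are the preimages of those of $G'$. Hence $\depth(A)=\depth(f(A))$ and $t_3(G)\mid t_3(G')$.

\smallskip
(iv) In a simply connected semisimple group, centralizers of semisimple elements are connected. Hence two commuting semisimple elements lie in a torus; see \cite{steinberg}.

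\subsection{Commutator pairings}
Suppose that $\Char(k)=0$. Let $\tilde G\to G$ be an isogeny of semisimple groups with kernel $Z$, and let $A\subset G$ be finite abelian. Taking commutators of lifts gives an alternating bimultiplicative map $A\times A\to Z$, the \emph{commutator pairing}. A subgroup of $A$ is isotropic for it if and only if its preimage in $\tilde G$ is abelian. Toral subgroups are isotropic.

\subsection{Reduction to characteristic zero}
The lifting argument below is of a standard kind; compare Larsen's appendix to \cite{GR}.

\begin{lemma}\label{lem.lift}
Let $\mathcal G$ be a split semisimple group scheme over $\bZ$ and suppose that $\Char(k)=p>0$. Let $W$ be the ring of Witt vectors of $k$, and $\Omega$ an algebraic closure of its fraction field. Then $t_3(\mathcal G_k)$ is the prime-to-$p$ part of $t_3(\mathcal G_\Omega)$.
\end{lemma}

\begin{proof}
Let $A\subset\mathcal G(W)$ be abelian of finite order prime to $p$. The kernels of the surjections $\mathcal G(W/p^{n+1})\to\mathcal G(W/p^n)$ are $k$-vector spaces, so $A$ injects into $\mathcal G(k)$. For $B\subset A$, the centralizer $\mathcal Z$ of $B$ is smooth over $W$, and the identity components of its fibers are reductive \cite[A.8.10(2), A.8.12]{CGP}. Hence $\mathcal Z^\circ$ is a reductive $W$-group \cite[Proposition 3.1.3]{conrad}, and its two geometric fibers have the same rank. A subgroup of a reductive group is toral exactly when its centralizer has maximal rank. Therefore $A$ has the same depth in $\mathcal G_k$ and in $\mathcal G_\Omega$.

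By (i), it remains to see that every abelian subgroup $A$ of order prime to $p$, in either fiber, comes from $\mathcal G(W)$ up to conjugacy. A subgroup of $\mathcal G(k)$ lifts step by step, since $H^2(A,-)$ vanishes on $k$-vector spaces. A subgroup of $\mathcal G(\Omega)$ can be conjugated into $\mathcal N(\Omega)$, where $\mathcal N$ is the normalizer of a split maximal torus $\mathcal T$ \cite[II, Theorem 5.16]{SS}. The group $U=\mathcal T(\Omega)/\mathcal T(W)$ is uniquely $|A|$-divisible, and
\[
\mathcal N(\Omega)/\mathcal T(W)=U\rtimes\big(\mathcal N(W)/\mathcal T(W)\big).
\]
Since $H^1(A,U)=0$, some $\mathcal T(\Omega)$-conjugate of $A$ lies in $\mathcal N(W)$.
\end{proof}

\section{Proof of Theorem~\ref{thm.diag}}

Write $A=S\times P\times F$, where $S$ is a torus, $P$ is infinitesimal and $F$ is tame. Let $H=G^\circ_{\rm red}$ and $P_0=P\cap H$.

\begin{lemma}\label{lem.formula}
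There is a maximal torus $T$ of $G$ with $[A:A_T]=[P:P_0]\depth(F)$.
\end{lemma}

\begin{proof}
A toral subgroup of finite index in $A$ contains $S$. It is therefore of the form $S\times P'\times F'$, with $P'\subset P_0$ and $F'$ toral. So it suffices to choose a toral subgroup $F_0\subset F$ of index $\depth(F)$ and to show that $D\times F_0$ is toral, where $D=S\times P_0$.

A central diagonalizable subgroup of a smooth connected affine group lies in every maximal torus $T$. Indeed, it lies in the Cartan subgroup $T\times U$ and projects trivially to the unipotent group $U$. Also, centralizers of diagonalizable subgroups in smooth affine groups are smooth \cite[A.8.10(2)]{CGP}.

The group $Z=C_H(F_0)^\circ$ contains $F_0$, because $F_0$ is toral. It contains $D$, because $D$ is connected. Since $D$ is a central subgroup of $C_Z(D)^\circ$, it lies in a torus, and hence in a maximal torus of $Z$. That torus also contains the central subgroup $F_0$ of $Z$.
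\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.diag}]
Take $T$ as in Lemma~\ref{lem.formula}. If $G$ is smooth, then $P_0=P$, so $[A:A_T]=\depth(F)$ divides $t_3(G)$. In general, $\depth(F)$ divides $t(G)$ by \cite[Theorem 1.1]{ORS} and is prime to $[P:P_0]$. It remains to prove that $[P:P_0]\mid t(G)$ when $\Char(k)=p>0$.

Embed $P$ in a torus $R$, and consider the purely inseparable extensions
\[
K=k(R/P)\ \subset\ K_0=k(R/P_0)\ \subset\ K_1=k(R)
\]
inside an algebraic closure $\overline K$. Then $E=\Spec(K_1)$ is a $P$-torsor over $K$. Let $L\subset\overline K$ be a finite extension of $K$ splitting the induced $G$-torsor. We claim that $K_0\subset L$. As $[K_0:K]=[P:P_0]$, this will finish the proof.

A trivialization over $L$ gives a $P$-equivariant morphism $\varphi\colon E_L\to G\to H\backslash G$. The scheme $E_L$ has a single point, so $\varphi$ lands in one connected component $Y$ of the finite scheme $H\backslash G$. Let $Hg$ be the closed point of $Y$, with $g\in G(k)$. Since $g$ normalizes $H$, the stabilizer of $Hg$ in $P$ is $P_0$. We obtain a $P$-equivariant surjection $\mathcal O(Y)\to\mathcal O(P/P_0)$.

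Let $\chi$ be a character of $R/P_0$. As $P$ is diagonalizable, $\chi|_{P/P_0}$ lifts to a semi-invariant function $f\in\mathcal O(Y)$ of the same weight. Since $f(Hg)=1$, we have $f^q=1$ for some power $q$ of $p$. The function $\chi^{-1}\varphi^*f\in L\otimes_KK_1$ is $P$-invariant, so it equals some $c\in L$. Mapping $L\otimes_KK_1$ to $\overline K$, we get $(c\chi)^q=1$, whence $\chi=c^{-1}\in L$. These characters generate $K_0$, and the claim follows.
\end{proof}

\section{Orthogonal groups, spin groups and codes}

By Lemma~\ref{lem.lift}, we may and do assume from now on that $\Char(k)=0$.

Call a linear code $D$ of even length \emph{paired} if $D\subset C_M$ for some $M$. Equivalently, every linear form on $D$ occurs an even number of times among the coordinate functions. Thus $\nu(C)$ is the largest dimension of a paired subcode of $C$. Adding or deleting two equal coordinates does not affect whether a code is paired. The all-one word $\one$ lies in every self-dual code, and in particular in every $C_M$.

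\begin{lemma}\label{lem.SO}
A finite abelian subgroup $A\subset\SO_{2m}$ is toral if and only if every character $\chi$ of $A$ with $\chi^2=1$ has even multiplicity in $V=k^{2m}$. A finite abelian subgroup of $\SO_{2m-1}$ is toral if and only if it is toral in $\SO_{2m}$.
\end{lemma}

\begin{proof}
The group $A$ is toral exactly when $V$ has a hyperbolic basis of weight vectors. The weight spaces $V_\chi$ and $V_{\chi^{-1}}$ are in duality and are orthogonal to the other weight spaces. This gives the first assertion. If $A\subset\SO_{2m-1}$ is toral in $\SO_{2m}$, then the trivial character has odd multiplicity in $k^{2m-1}$. Splitting off a fixed anisotropic vector, we see that $A$ is toral in a copy of $\SO_{2m-2}\subset\SO_{2m-1}$. The converse is clear.
\end{proof}

The next proof uses Wood's correspondence \cite{wood}. That paired codes give toral subgroups is also noted in \cite[Lemma 7.1(3)]{ORS}.

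\begin{proposition}\label{prop.spin}
Let $m\geq2$ and $n\in\{2m-1,2m\}$. Then $t_3(\SO_n)=2^{m-1}$ and $t_3(\Spin_n)=2^{m-\nu(m)}$.
\end{proposition}

\begin{proof}
Let $A\subset\SO_{2m}$ be finite abelian and let $V_0=\bigoplus_{\chi^2=1}V_\chi$. This space has even dimension, and $A$ acts on $V_0^\perp$ through a torus $T_1$. In an orthonormal basis of weight vectors, $A$ acts on $V_0$ by signs. Recording the signs and padding with zeros, we get a homomorphism $c\colon A\to\one^\perp\subset\bF_2^{2m}$. By Lemma~\ref{lem.SO}, a subgroup $B\subset A$ is toral if and only if $c(B)$ is paired. Hence
\begin{equation}\label{e.depth-code}
\depth(A)=\min_M\,[c(A):c(A)\cap C_M].
\end{equation}
The right-hand side does not decrease when $c(A)$ is enlarged. So it is at most $[\one^\perp:C_M]=2^{m-1}$, with equality for the group of all diagonal matrices in $\SO_{2m}$.

Lifts to $\Spin_{2m}$ of elements of $T_1$ commute with lifts of elements of $\SO(V_0)\times T_1$, because $T_1$ is connected. By the Clifford relations, the commutator pairing of $A$ is therefore $(a,b)\mapsto(-1)^{c(a)\cdot c(b)}$. So the preimage of $A$ in $\Spin_{2m}$ is abelian if and only if $c(A)$ is self-orthogonal, that is, contained in a self-dual code $C$. In that case \eqref{e.depth-code} is at most $2^{m-\nu(C)}$, with equality for the group of diagonal matrices given by $C$. This settles the case $n=2m$.

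By Lemma~\ref{lem.SO}, the same upper bounds hold for $n=2m-1$. To attain them, replace the extremal code, $\one^\perp$ or $C$, by its subcode of words with last coordinate $0$. This subcode is a complement to $\langle\one\rangle$, so \eqref{e.depth-code} does not change.
\end{proof}

\section{Proof of Theorem~\ref{thm.random}}

Put $\pi_i=\prod_{a=1}^i(2^a-1)$. Since $\prod_{a\geq1}(1-2^{-a})>1/4$, we have
\begin{equation}\label{e.pi}
\pi_e>2^{\binom{e+1}2-2},\qquad \pi_i/\pi_{i-e}\leq2^{e(i-e)+\binom{e+1}2}\qquad(0\leq e\leq i).
\end{equation}

\subsection{Random Lagrangians}
A symplectic $\bF_2$-space of dimension $2g$ has $\prod_{a=1}^g(2^a+1)$ Lagrangian subspaces. Let $L$ be a uniformly random one. Let $\alpha_g$ be the probability that $L$ is transversal to a given Lagrangian, and $\alpha'_g$ the probability that it is transversal to both of two given transversal Lagrangians. These events are parametrized by the symmetric $g\times g$ matrices and by the invertible ones, respectively. By the count of the latter in \cite{macwilliams},
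\[
\alpha_g=\prod_{a=1}^g(1+2^{-a})^{-1},\qquad
\alpha_g'=\alpha_g\prod_{a=1}^{\lceil g/2\rceil}(1-2^{1-2a}).
\]
Thus $\alpha_g$ tends to a limit $\alpha>0$. Euler's identity $\prod_{a\geq 1}(1+z^a)(1-z^{2a-1})=1$ shows that $\alpha'_g\to\alpha^2$.

\begin{lemma}\label{lem.lagr}
Let $L_1,L_2$ be Lagrangians and let $0\leq i\leq g$.
\begin{enumerate}
\item If $K$ is isotropic of dimension $g-\rho$, then $\Pr[\dim(L\cap K)\geq e]\leq2^{-\rho e}/\pi_e$.
\item $\displaystyle\Pr[\dim(L\cap L_1)=i]=\frac{\alpha_{g-i}}{\pi_i}\prod_{a=0}^{i-1}\frac{2^{g-a}-1}{2^{g-a}+1}$.
\item If $\dim(L_1\cap L_2)=g-\rho$, then
\[
\Pr[\dim(L\cap L_1)=\dim(L\cap L_2)=i]\leq
\sum_{\substack{0\leq e\leq i\\ 2(i-e)\leq\rho}}
\frac{2^{-\rho e}\,\alpha'_{\rho-2(i-e)}}{\pi_e\,\pi_{i-e}^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
An isotropic subspace $D$ of dimension $e$ lies in $L$ with probability $\prod_{a<e}(2^{g-a}+1)^{-1}$. Given that it does, $L/D$ is a uniformly random Lagrangian of $D^\perp/D$. A space of dimension $c$ has $\prod_{a<e}(2^{c-a}-1)/\pi_e$ subspaces of dimension $e$. Summing over $D$ gives (1) and (2).

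Suppose that $L_1\cap L_2=0$. If both $D_1=L\cap L_1$ and $D_2=L\cap L_2$ have dimension $h$, then $2h\leq g$, and $D_2$ lies in the space $L_2\cap D_1^\perp$ of dimension $g-h$. There are $\prod_{a<2h}(2^{g-a}-1)/\pi_h^2$ such pairs $(D_1,D_2)$. For $D=D_1\oplus D_2$, the spaces $L_1\cap D^\perp$ and $L_2\cap D^\perp$ map to transversal Lagrangians of $D^\perp/D$, and $L/D$ must be transversal to both. So in this case
\begin{equation}\label{e.transversal}
\Pr[\dim(L\cap L_1)=\dim(L\cap L_2)=h]\leq\alpha'_{g-2h}/\pi_h^2 .
\end{equation}

In general, put $K=L_1\cap L_2$ and $e=\dim(L\cap K)$. Let $\overline L$ be the image of $L\cap K^\perp$ in the $2\rho$-dimensional symplectic space $K^\perp/K$. The stabilizer of $K$ in the symplectic group preserves $e$ and surjects onto $\Sp(K^\perp/K)$. Hence, conditionally on $e$, the Lagrangian $\overline L$ is uniformly distributed. Moreover,
\[
\dim(L\cap L_j)=e+\dim(\overline L\cap (L_j/K))\qquad(j=1,2).
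\]
Now (3) follows from (1) and from \eqref{e.transversal}, applied in $K^\perp/K$ with $h=i-e$.
\end{proof}

Let $g=m-1$ and $x=x_m$. Self-dual codes $C\subset\bF_2^{2m}$ correspond to Lagrangians $L=C/\langle\one\rangle$ of the $2g$-dimensional symplectic space $\one^\perp/\langle\one\rangle$. Put $L_M=C_M/\langle\one\rangle$, so that $\nu(C)=1+\max_M\dim(L\cap L_M)$. The number of matchings is $N=2^{x^2/2}$.

\subsection{The upper bound}
By Lemma~\ref{lem.lagr}(1) and \eqref{e.pi},
\begin{equation}\label{e.first-moment}
\Pr[\nu(C)\geq x+1]\leq N/\pi_{\lceil x\rceil}<2^{2-x/2}.
\end{equation}
Hence $\nu(C)\leq\lceil x\rceil$ with probability tending to $1$.

\subsection{The lower bound}
Let $m$ be large and let $i=\lfloor x\rfloor-1$. Then
\begin{equation}\label{e.i}
2^{\binom{i+1}2}\leq2^{-x/2}N .
\end{equation}
Let $Y$ be the number of matchings $M$ with $\dim(L\cap L_M)=i$. By Lemma~\ref{lem.lagr}(2), $\bE Y=(\alpha+o(1))N/\pi_i$. We will show that
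\begin{equation}\label{e.second-moment}
\bE Y^2\leq(\alpha^2+o(1))N^2/\pi_i^2 .
\end{equation}
Then $\Pr[Y>0]\geq(\bE Y)^2/\bE Y^2\to1$. Since $Y>0$ implies $\nu(C)\geq\lfloor x\rfloor$, this will prove the theorem.

Choose $M$ and $M'$ independently and uniformly, and define $\rho$ by $\dim(L_M\cap L_{M'})=g-\rho$. Then $m-\rho$ is the number of connected components of the graph $M\cup M'$. For fixed $M$,
\[
\sum_{M'}z^{m-\rho}=z(z+2)\cdots(z+2m-2).
\]
This follows by induction: the edge of $M'$ at a given vertex either doubles an edge of $M$, or joins two edges of $M$ in one of $2m-2$ ways. Therefore
\[
\phi(e)\coloneqq\bE\,2^{-e\rho}=\frac1N\prod_{a=0}^{m-1}(1+2^{1-e}a).
\]
In particular, with $b=\lceil2\log_2m\rceil$,
\[
\phi(1)=m!/N\leq m2^{1-m},\qquad \phi(b)\leq\exp(2^{-b}m^2)/N\leq3/N .
\]

Multiply the bound in Lemma~\ref{lem.lagr}(3) by $\pi_i^2$ and average over $M,M'$. This gives $\pi_i^2N^{-2}\,\bE Y^2\leq R_0+\dots+R_i$, where $R_e$ is the contribution of the term with index $e$. Here $R_0$ is the mean of $\alpha'_{\rho-2i}$, read as $0$ if $\rho<2i$. Since $\Pr[\rho\leq m/2]\leq2^{m/2}\phi(1)\to0$ and $i=o(m)$, we have $R_0\to\alpha^2$. For $e\geq1$, \eqref{e.pi} gives
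\[
R_e\leq4\cdot2^{2e(i-e)+\binom{e+1}2}\ \bE\big[2^{-e\rho}\,1_{\rho\geq2(i-e)}\big].
\]
If $1\leq e<b$, then $R_e\leq4\cdot2^{2bi}\phi(1)\leq 2^{-m+o(m)}$. If $b\leq e\leq i$, then $2^{-e\rho}\leq2^{-b\rho}\,2^{-2(e-b)(i-e)}$ whenever $\rho\geq2(i-e)$. Hence
\[
R_e\leq\frac{12}N\,2^{f(e)},\qquad f(e)=\binom{e+1}2+2b(i-e).
\]
The function $f$ is convex, and $f(0)=2bi\leq\binom{i+1}2=f(i)$ for large $m$. So $f(e)\leq f(i)$, and $R_e\leq12\cdot2^{-x/2}$ by \eqref{e.i}. As $i<x$, we conclude that $R_1+\dots+R_i\to0$. This proves \eqref{e.second-moment}, and with it Theorem~\ref{thm.random}.\qed

\section{Proof of Theorem~\ref{thm.spin}}

For the lower bound, we find about $\log_2m$ independent words that are paired and vanish on a fixed proportion of the coordinates. We then repeat the construction on those coordinates. The first lemma uses the usual subtraction construction for self-dual codes; see \cite{RS}.

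\begin{lemma}\label{lem.subtract}
Let $C$ be a self-dual code of length $2m$, and let $D\subset C$ be a paired subcode supported on a set $U$ of $2u$ coordinates. Then $\nu(C)\geq\dim D+\nu(m-u)$.
\end{lemma}

\begin{proof}
Choose a perfect matching $M$ of $U$ with $D\subset I\coloneqq C_M\subset\bF_2^U$. If $U'$ is the complement of $U$, then $I^\perp/I=\bF_2^{U'}$. The image $C'$ of $C\cap I^\perp$ in $\bF_2^{U'}$ is self-dual, because
\[
((C\cap I^\perp)+I)^\perp=(C+I)\cap I^\perp=(C\cap I^\perp)+I .
\]
For every perfect matching $M'$ of $U'$, the code $C\cap C_{M\cup M'}$ surjects onto $C'\cap C_{M'}$ with kernel $C\cap I\supset D$. Hence $\nu(C)\geq\dim D+\nu(C')$.
\end{proof}

Taking $D=0$ gives the first inequality in
\begin{equation}\label{e.monotone}
\nu(m)\leq\nu(m+1)\leq\nu(m)+1 .
\end{equation}
For the second, note that a paired subcode of $C\oplus\{00,11\}$ projects to a paired subcode of $C$, with kernel of dimension at most $1$.

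\begin{lemma}\label{lem.greedy}
Let $j\geq1$. A self-orthogonal code $C_0$ of even length and dimension at least $2^{j-1}$ has a paired subcode of dimension $j$.
\end{lemma}

\begin{proof}
We show that a paired subcode $D\subset C_0$ of dimension $i<j$ can be enlarged. Partition the coordinates into classes according to their restrictions to $D$. All classes have even size. Let $P$ be the space of vectors that are constant on each class, so that $D+\langle\one\rangle\subset P$. There are at most $2^i$ classes, and at most $2^i-1$ if $\one\in D$. In either case $D+\langle\one\rangle$ has codimension at most $2^i-i-1$ in $P$. Since $C_0$ is orthogonal to $D+\langle\one\rangle$,
\[
\dim(C_0\cap P^\perp)\geq2^{j-1}-(2^i-i-1)\geq i+1 .
\]
Choose $y\in(C_0\cap P^\perp)\setminus D$. It has even weight on each class, so $D+\langle y\rangle$ is paired.
\end{proof}

\begin{proposition}\label{prop.recursion}
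For all $m\geq0$ and $j\geq1$, we have $\nu(2m+2^{j-1})\geq\nu(m)+j$.
\end{proposition}

\begin{proof}
Let $C$ be a self-dual code of dimension $2m+2^{j-1}$. The words vanishing on the last $2m$ coordinates form a self-orthogonal code of dimension at least $2^{j-1}$. Apply Lemma~\ref{lem.greedy} to this code, and then Lemma~\ref{lem.subtract}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.spin}]
(1) We have $s2^{s-1}=2\cdot(s-1)2^{s-2}+2^{s-1}$ and $\nu(0)=0$. So the first assertion follows from Proposition~\ref{prop.recursion} by induction on $s$.

Let $m\geq4$, $y=\log_2m-\log_2\log_2m$ and $s=\lfloor y\rfloor+1$. Then $s\leq\log_2m$ and $2^{s-1}\leq m/\log_2m$, so $s2^{s-1}\leq m$. Hence $\nu(m)\geq s(s+1)/2>y^2/2$.

If $m\geq5$, then $x_m>4$, so \eqref{e.first-moment} gives $\nu(m)<x_m+1$. Also $N\leq m^m$ by the inequality of arithmetic and geometric means. This gives the upper bound, which is trivial for $m=4$.

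\smallskip
(2) We start with the lower bounds. Clearly $\nu(1)=1$. For $2\leq m\leq7$, Proposition~\ref{prop.spin} and $t_3\mid t$ give $\nu(m)\geq\tau(m)$, which is the stated value by \eqref{e.totaro}.

By a theorem of Rains \cite{rains}, a self-dual code of length $n\not\equiv22\pmod{24}$ has a non-zero word of weight at most $4\lfloor n/24\rfloor+4$. Such a word spans a paired subcode. Lemma~\ref{lem.subtract} now gives
\begin{equation}\label{e.rains}
\nu(8)\geq\nu(6)+1,\qquad \nu(m)\geq\nu(m-4)+1\quad\text{for }m=13,17,21 .
\end{equation}
In particular, $\nu(8)\geq6$.

Let $C$ be self-dual of length $18$. If $C$ has a word of weight $2$, then $\nu(C)\geq1+\nu(8)\geq7$. Otherwise, by the classification of Pless \cite{pless} (see also \cite{RS}), $C$ is equivalent to $(d_6^3)^+$ or $(d_{10}e_7f_1)^+$. Thus it contains $d_6\oplus d_6\oplus d_6$ or $d_{10}\oplus e_7\supset d_{10}\oplus d_6$. Here $e_7$ is the simplex code of length $7$, and $d_{2a}$ is the $(a-1)$-dimensional code of words of weight divisible by $4$ in $C_M\subset\bF_2^{2a}$. In both cases $C$ has a paired subcode of dimension $6$ whose weights are divisible by $4$. Adjoining $\one$, which has weight $18$, gives $\nu(C)\geq7$. Hence $\nu(9)\geq7$. The remaining lower bounds follow from \eqref{e.monotone} and \eqref{e.rains}.

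By \eqref{e.monotone}, the upper bounds need only be checked for $m=4,7,12$. If $C$ has minimum weight $2d$, then $C\cap C_M$ is the double of a code $D\subset\bF_2^m$ that contains $\one$ and has minimum weight at least $d$. There are self-dual codes of lengths $8$ and $14$ with minimum weight $4$. The first gives $\nu(4)\leq3$. The second gives $\nu(7)\leq5$: the only hyperplane of $\bF_2^7$ without words of weight $1$ is $\one^\perp$, which does not contain $\one$. For the Golay code of length $24$ we have $d=4$. Puncturing $D$ and applying the sphere packing bound, we get $12|D|\leq2^{11}$. Hence $\nu(12)\leq7$.

\smallskip
(3) By Lemma~\ref{lem.lift} and Proposition~\ref{prop.spin}, we must show that $\nu(m)=\tau(m)$ exactly when $m\leq7$ or $m=12$. Equality in these cases follows from (2) and \eqref{e.totaro}. By \eqref{e.rains}, $\nu(17)\geq9$ and $\nu(21)\geq10$. Proposition~\ref{prop.recursion} with $m=9$ gives $\nu(26)\geq11$ and $\nu(34)\geq12$. Together with \eqref{e.totaro} and \eqref{e.monotone}, this yields
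\[
\begin{array}{c|ccccccc}
m&8&9\text{--}11&13\text{--}16&17\text{--}20&21\text{--}25&26\text{--}33&34\text{--}64\\ \hline
\nu(m)\geq&6&7&8&9&10&11&12\\
\tau(m)\leq&5&6&7&8&9&10&11
\end{array}
\]
Proposition~\ref{prop.recursion} also gives $\nu(2^{a+2})\geq\nu(2^a)+a+2$. Starting from $\nu(16)\geq8$ and $\nu(32)\geq11$, we obtain $\nu(2^a)\geq2a+2$ for all $a\geq6$. So if $a\geq 6$ and $2^a<m\leq2^{a+1}$, then $\tau(m)\leq2a+1<\nu(m)$.
\end{proof}

\section{The remaining classical groups}\label{sect.classical}

Let $\tilde G$ be $\SL(V)$, $\Sp(V)$ or $\SO(V)$, and let $A$ be a finite abelian subgroup of its adjoint quotient. For $B\subset A$, let $\tilde B$ be the preimage of $B$ in $\tilde G$. Let $\beta\colon A\times A\to k^\times$ be the commutator pairing and $R$ its radical. Every maximal isotropic subgroup $B$ satisfies $B=B^\perp$ and has index $d$, where $d^2=[A:R]$. Since toral subgroups are isotropic, $d$ divides $\depth(A)$.

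Lifts of elements $a\in A$ permute the weight spaces of $\tilde B$ in $V$, by the rule $\chi\mapsto\chi\cdot\beta(-,a)$. This is a free action of $A/B$ on the weights. It preserves multiplicities and restrictions to $\tilde R$. Hence $d$ divides the dimension of every weight space of $\tilde R$, and in particular $d\mid\dim V$.

\subsection{Types $A$ and $C$}
Finite abelian subgroups of $\SL_n$ and $\Sp_{2m}$ are toral, so here $\depth(A)=d$.

If $A$ is the image of an abelian subgroup of $\SL_n/\mu_e$, then $\beta$ takes values in $\mu_e$. So $d$ divides $\gcd(n,e^n)$. Conversely, let $\ell$ be a prime dividing $e$, and let $\ell^a$ be the $\ell$-part of $n$. Take the $a$-th tensor power of the $\ell$-dimensional representation of the Heisenberg group of order $\ell^3$, and tensor it with $k^{n/\ell^a}$. This gives a subgroup $(\bZ/\ell)^{2a}\subset\PGL_n$ with $d=\ell^a$, whose preimage in $\SL_n/\mu_e$ is abelian. Thus $t_3(\SL_n/\mu_e)=\gcd(n,e^n)$.

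For $\PSp_{2m}$ the pairing takes the values $\pm1$, so $d$ divides $2m_{(2)}=2^a$. Equality is attained by the same construction, using the quaternion group in $\Sp_2$ for one factor and the dihedral group of order $8$ in $\operatorname{O}_2$ for the other $a-1$ factors. Thus $t_3(\PSp_{2m})=2m_{(2)}$.

\subsection{Type $D$}
In type $D$, a non-trivial commutator pairing forces the depth to be small.

\begin{lemma}\label{lem.PSO}
Let $A\subset\PSO_{2m}$ be finite abelian with $\beta\neq1$. Then $\depth(A)$ is a power of $2$ not exceeding $\min(2m,4m_{(2)})$. If $m=6$, then $\depth(A)\leq4$.
\end{lemma}

\begin{proof}
The pairing takes the values $\pm1$. So $d$ is a power of $2$ dividing $2m$, and all squares in $\tilde A$ lie in its center $\tilde R$. Let $B$ be maximal isotropic and let $a\in A\setminus B$. Then $\psi=\beta(-,a)$ is a character of $\tilde B$ of order $2$, and any two characters $\chi$ and $\chi\psi$ have the same multiplicity in $V$. So every character of $\ker\psi$ has even multiplicity, and $\ker\psi$ is toral by Lemma~\ref{lem.SO}. Hence $\depth(A)\mid2d$. This proves the first assertion unless $d=2m$.

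If $d=2m$, the weights of $\tilde B$ form one orbit and have multiplicity $1$, so $V$ is irreducible under $\tilde A$. Then $\tilde R=\{\pm1\}$. As $\tilde A$ is not abelian, it has an element with square $-1$. Choose $B$ so that $\tilde B$ contains this element. Then no weight of $\tilde B$ in $V$ has trivial square. Hence $B$ is toral and $\depth(A)=2m$.

Now let $m=6$. We may assume that $d=4$, so that $A/R\simeq\bF_2^4$. At most three characters $\theta$ of $\tilde R$ occur in $V$. Each of them with $\theta^2=1$ defines a quadratic form $q_\theta(a)=\theta(\tilde a^2)$ on $A/R$ with polar form $\beta$, where $\tilde a$ is a lift of $a$. If a weight $\chi$ of $\tilde B$ satisfies $\chi^2=1$ and restricts to $\theta$, then $q_\theta$ is trivial on $B/R$. By Lemma~\ref{lem.SO}, it suffices to show that for any three quadratic forms $q_1,q_2,q_3$ with polar form $\beta$ there is a Lagrangian plane on which none of them is trivial.

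The pairing $\beta$ is non-trivial on every subspace of dimension at least $3$, and hence so is each $q_i$. The kernel of the character $q_1/q_2$ is such a subspace, so it contains a vector $v$ with $q_1(v)=q_2(v)=-1$. Likewise $v^\perp$ contains a vector $w$ with $q_3(w)=-1$. Any Lagrangian plane containing $v$ and $w$ will do.
\end{proof}

If $\beta=1$, then $A$ is the image of an abelian subgroup of $\SO_{2m}$. Since $2m\leq2^{m-1}$ for $m\geq4$, Lemma~\ref{lem.PSO} and Proposition~\ref{prop.spin} give $t_3(\PSO_{2m})=2^{m-1}$.

Let $m$ be even, and write $\HSpin_{2m}=\Spin_{2m}/\langle z\rangle$, where $z$ is one of the two central involutions above $-1\in\SO_{2m}$. The two choices give isomorphic groups. Consider a finite abelian subgroup of $\HSpin_{2m}$ with image $A$ in $\PSO_{2m}$. Commutators of its lifts to $\Spin_{2m}$ lie in $\langle z\rangle$, which injects into $\SO_{2m}$. So either its preimage in $\Spin_{2m}$ is abelian, or Lemma~\ref{lem.PSO} applies to $A$. Hence $t_3(\HSpin_{2m})$ is a power of $2$, and
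\begin{equation}\label{e.hspin}
2^{m-\nu(m)}\leq t_3(\HSpin_{2m})\leq\max\big(2^{m-\nu(m)},\ \min(2m,4m_{(2)})\big).
\end{equation}

For $m\geq10$ the two bounds agree. Indeed, for $m=10$ both arguments of the maximum equal $8$. For $12\leq m\leq30$, the second is at most $32$, while the first is at least $2^{12-\nu(12)}=32$ by \eqref{e.monotone}. For $m\geq32$ we have $\log_2m\leq5m/32$, and Theorem~\ref{thm.spin}(1) gives $m-\nu(m)>0.44m-1>\log_2(2m)$.

For $m=8$, the upper bound in \eqref{e.hspin} is $16$. The action on $(k^2)^{\otimes4}$ gives a homomorphism $\SL_2^4\to\Spin_{16}$, which sends the central involution of each factor to a central element above $-1$. The alternating group on four letters permutes the tensor factors transitively and acts through $\SO_{16}$, so these four central elements coincide. We obtain a homomorphism $\PGL_2^4\to\HSpin_{16}$. The image of the product of four Klein four-groups has $d=16$. Thus $t_3(\HSpin_{16})=16$.

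For $m=6$, the last assertion of Lemma~\ref{lem.PSO} and $t_3(\Spin_{12})=2$ show that $t_3(\HSpin_{12})\mid4$. Equality is proved in Lemma~\ref{lem.E7-lower} below.

\section{Conclusion of the proof of Theorem~\ref{thm.table}}

It remains to treat the exceptional groups. The value $t_3(E_8)=60$ is due to \cite{ORS}. For $G_2$, $F_4$, $E_6^{\rm sc}$ and $E_7^{\rm sc}$ the torsion index is $2$, $6$, $6$ and $12$, respectively; see \cite{totaro-E8}. Moreover, $t_3(G)$ divides $t(G)$ and has the same prime factors \cite[Lemma 4.1]{ORS}. This settles $G_2$, $F_4$ and $E_6^{\rm sc}$.

We have $t_3(G^{\rm sc})\mid t_3(G^{\rm ad})$. The two numbers have the same $\ell$-part if $\ell$ does not divide the order of the center of $G^{\rm sc}$, because the commutator pairing of an $\ell$-group is then trivial. So Theorem~\ref{thm.table} follows from the three lemmas of this section. None of them uses the classification of maximal abelian subgroups.

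\subsection{Type $E_6$}
Let $a\in E_6^{\rm ad}$ have order $3$. Either its centralizer $C(a)$ is connected, with root system $A_5$, $A_4A_1$ or $D_5$; or $C(a)$ has three components, and $C(a)^\circ$ has root system $D_4$ or $A_2^3$. This is read off from Kac coordinates; see \cite{reeder} or \cite{griess}.

\begin{lemma}
Every finite abelian $3$-subgroup $A\subset E_6^{\rm ad}$ has depth at most $3$.
\end{lemma}

\begin{proof}
Suppose that $A$ contains an element $a$ of order $3$ that is not of type $A_2^3$. Project $A\cap C(a)^\circ$ to the adjoint quotient of $C(a)^\circ$ and apply Section~\ref{sect.classical}. In type $A_5$ we find that $\depth(A)\leq3$. In the other three types, $A\cap C(a)^\circ$ is toral and has index at most $3$ in $A$.

So assume that all elements of order $3$ in $A$ are of type $A_2^3$. They have trace $24-27=-3$ on $\mathfrak e_6$. Let $s$ be the rank of $A$. Summing traces over the $3$-torsion subgroup of $A$ gives $78-3(3^s-1)\geq0$, so $s\leq3$. If $A=\langle a,b\rangle$, then $a$ and $b^3$ have commuting lifts to $E_6^{\rm sc}$, so $\langle a,b^3\rangle$ is toral.

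Let $s=3$. The commutator pairing $A\times A\to\mu_3$ factors through $A/A^3\simeq\bF_3^3$, so its radical is non-trivial. Let $a$ be an element of order $3$ in the radical. By connectedness of centralizers in $E_6^{\rm sc}$, we have $A\subset C(a)^\circ=\SL_3^3/Z$. Here $Z$ is a proper subgroup of $\mu_3^3$, since $a$ is a non-trivial central element of $C(a)^\circ$. Thus the commutator pairing $A\times A\to Z$ is given by two alternating forms on $A/A^3$. Both vanish on a plane that meets both of their radicals non-trivially. The preimage of such a plane in $A$ has index $3$ and lifts to an abelian subgroup of $\SL_3^3$. It is therefore toral.
\end{proof}

\subsection{Type $E_7$}
We recall some standard facts; see \cite{adams} and \cite{griess}. The subgroups of $E_7^{\rm sc}$ of maximal rank and type $D_6A_1$ form one conjugacy class, which contains the centralizer of every non-central involution. Let $H$ be such a subgroup. Under its universal cover $\Spin_{12}\times\SL_2$, the adjoint and the $56$-dimensional representations decompose as
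\[
\mathfrak e_7=\mathfrak{so}_{12}\oplus\mathfrak{sl}_2\oplus(S\otimes k^2),\qquad
V_{56}=(k^{12}\otimes k^2)\oplus S',
\]
where $S$ and $S'$ are the half-spin representations. We have $H=(\Spin_{12}\times\SL_2)/\langle(z,-1)\rangle$, where $z$ lies above $-1\in\SO_{12}$. So $H$ surjects onto $\HSpin_{12}$. The image of $H$ in $E_7^{\rm ad}$ is $\overline H=(\Spin_{12}\times\SL_2)/Z$, where $Z$ consists of the central pairs $(c,\varepsilon)$ such that $c$ acts on $S$ as the scalar $\varepsilon$.

In particular, $Z$ projects injectively to $\Spin_{12}$. So if a finite abelian subgroup $B\subset\overline H$ has toral image in $\PSO_{12}$, then its preimage in $\Spin_{12}\times\SL_2$ is abelian. Both projections of this preimage are then toral, and so is $B$. Consequently, for finite abelian $A\subset\overline H$,
\begin{equation}\label{e.D6}
\text{the depth of $A$ in $E_7^{\rm ad}$ divides the depth of its image in $\PSO_{12}$.}
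\end{equation}

\begin{lemma}
Every finite abelian $2$-subgroup $A\subset E_7^{\rm ad}$ has depth at most $4$.
\end{lemma}

\begin{proof}
If $A=\langle a,b\rangle$, then $a$ and $b^2$ have commuting lifts to $E_7^{\rm sc}$, so $\langle a,b^2\rangle$ is toral. Suppose that $A$ has rank at least $3$. Squaring lifts defines a quadratic form on the $2$-torsion subgroup of $A$, with values in the center $\mu_2$ of $E_7^{\rm sc}$. A quadratic form over $\bF_2$ in at least three variables has a non-trivial zero. So some $a\in A$ lifts to a non-central involution $\tilde a$, whose centralizer we may take to be $H$. The trace of $\tilde a$ on $V_{56}$ is $\pm(32-24)\neq0$, so $\tilde a$ is not conjugate to $-\tilde a$. Hence $A\subset C(a)=\overline H$.

Let $\beta$ be the pairing attached in Section~\ref{sect.classical} to the image of $A$ in $\PSO_{12}$. If $\beta\neq1$, we conclude by \eqref{e.D6} and Lemma~\ref{lem.PSO}. If $\beta=1$, choose $B\subset A$ of index at most $2$ whose image in $\PGL_2$ is toral. A commutator of lifts of elements of $B$ is a pair $(c,1)\in Z$, where $c$ acts trivially on $k^{12}$. By the definition of $Z$, it also acts trivially on $S$, so $c=1$. Thus $B$ lifts to an abelian subgroup of $\Spin_{12}\times\SL_2$, and $\depth(B)\leq t_3(\Spin_{12})=2$. Hence $\depth(A)\leq4$.
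\end{proof}

The subgroup in the last lemma is generated by one of the commuting triples of Borel, Friedman and Morgan~\cite{BFM}.

\begin{lemma}\label{lem.E7-lower}
Both $t_3(E_7^{\rm sc})$ and $t_3(\HSpin_{12})$ are divisible by $4$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the simple root with coefficient $4$ in the highest root. Choose $x$ in a maximal torus of $E_7^{\rm sc}$ such that $\alpha(x)=\sqrt{-1}$ and the other simple roots take the value $1$ at $x$. The roots of $C(x)$ are those whose $\alpha$-coefficient is divisible by $4$, and the roots of $C(x^2)$ are those whose $\alpha$-coefficient is even. These groups have types $A_3^2A_1$ and $D_6A_1$, and we may assume that $C(x^2)=H$. Their fundamental groups are the quotients of the coroot lattice of $E_7$ by their own coroot lattices. So $\pi_1(C(x))\to\pi_1(H)$ is the surjection $\bZ/4\to\bZ/2$.

Every central element of $\SL_4\times\SL_4\times\SL_2$ is the commutator of two elements of $2$-power order: in each factor, take suitable scalar multiples of a diagonal matrix and a cyclic permutation matrix. Hence there are commuting elements $y,w\in C(x)$ of $2$-power order whose commutator pairing $\gamma(y,w)$ generates $\pi_1(C(x))$. Let $A=\langle x,y,w\rangle$. Suppose that $B\subset A$ is toral of index at most $2$.

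If $x\in B$, then a torus containing $B$ lies in $C(x)$, so $\gamma$ vanishes on $B$. But $B$ contains $y^2$, $w^2$ and one of $y$, $w$, $yw$. So $\gamma$ takes the value $2\gamma(y,w)\neq0$ on $B$, a contradiction.

If $x\notin B$, then $B$ contains $x^2$, $yx^a$ and $wx^b$ for some $a,b$. A torus containing $B$ lies in $H$. But $\gamma(yx^a,wx^b)=\gamma(y,w)$ has non-zero image in $\pi_1(H)$, again a contradiction.

So the depth of the $2$-group $A$ in $E_7^{\rm sc}$ is divisible by $4$. Since $A\subset H$, it follows from \eqref{e.D6} that the same holds for the image of $A$ in $\PSO_{12}$, and hence for its image in $\HSpin_{12}$.
\end{proof}

This completes the proof of Theorem~\ref{thm.table}.

\begin{thebibliography}{99}

\bibitem{adams} J.~F. Adams, \emph{Lectures on exceptional Lie groups}, University of Chicago Press, 1996.

\bibitem{AFFMP} R. Ascoli, B. Frederickson, S. Frederickson, C. McFarland and L. Post, \emph{Almost all graphs are vertex-minor universal}, arXiv:2602.09049.

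\bibitem{BD} S. Baek and R. Devyatov, \emph{Upper bounds on the torsion index of half-spin groups}, arXiv:2505.06705.

\bibitem{borel} A. Borel, \emph{Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes}, T\^ohoku Math. J. \textbf{13} (1961), 216--240.

\bibitem{BFM} A. Borel, R. Friedman and J.~W. Morgan, \emph{Almost commuting elements in compact Lie groups}, Mem. Amer. Math. Soc. \textbf{157} (2002), no. 747.

\bibitem{conrad} B. Conrad, \emph{Reductive group schemes}, in: Autour des sch\'emas en groupes I, Panor. Synth\`eses 42/43, Soc. Math. France, 2014, 93--444.

\bibitem{CGP} B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem{griess} R.~L. Griess, Jr., \emph{Elementary abelian $p$-subgroups of algebraic groups}, Geom. Dedicata \textbf{39} (1991), 253--305.

\bibitem{GR} R.~L. Griess, Jr. and A.~J.~E. Ryba, \emph{Embeddings of $\PGL_2(31)$ and $\SL_2(32)$ in $E_8(\mathbb C)$}, with appendices by M. Larsen and J.-P. Serre, Duke Math. J. \textbf{94} (1998), 181--211.

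\bibitem{grothendieck} A. Grothendieck, \emph{Torsion homologique et sections rationnelles}, S\'eminaire C. Chevalley, Anneaux de Chow et applications, 1958, Expos\'e 5.

\bibitem{lorenz} N. Lorenz, \emph{Pfister numbers over rigid fields}, Comm. Algebra \textbf{51} (2023), 1158--1178; arXiv:2101.12585.

\bibitem{macwilliams} J. MacWilliams, \emph{Orthogonal matrices over finite fields}, Amer. Math. Monthly \textbf{76} (1969), 152--164.

\bibitem{ORS} D. Ofek, Z. Reichstein and F. Scavia, \emph{Finite abelian subgroups of algebraic groups}, arXiv:2608.01595.

\bibitem{pless} V. Pless, \emph{A classification of self-orthogonal codes over $\mathrm{GF}(2)$}, Discrete Math. \textbf{3} (1972), 209--246.

\bibitem{rains} E.~M. Rains, \emph{Shadow bounds for self-dual codes}, IEEE Trans. Inform. Theory \textbf{44} (1998), 134--139.

\bibitem{RS} E.~M. Rains and N.~J.~A. Sloane, \emph{Self-dual codes}, in: Handbook of coding theory, Elsevier, 1998, 177--294.

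\bibitem{reeder} M. Reeder, \emph{Torsion automorphisms of simple Lie algebras}, Enseign. Math. \textbf{56} (2010), 3--47.

\bibitem{RY} Z. Reichstein and B. Youssin, \emph{Splitting fields of $G$-varieties}, Pacific J. Math. \textbf{200} (2001), 207--249.

\bibitem{SS} T.~A. Springer and R. Steinberg, \emph{Conjugacy classes}, in: Seminar on algebraic groups and related finite groups, Lecture Notes in Math. 131, Springer, 1970, 167--266.

\bibitem{steinberg} R. Steinberg, \emph{Torsion in reductive groups}, Adv. Math. \textbf{15} (1975), 63--92.

\bibitem{totaro-E8} B. Totaro, \emph{The torsion index of $E_8$ and other groups}, Duke Math. J. \textbf{129} (2005), 219--248.

\bibitem{totaro-spin} B. Totaro, \emph{The torsion index of the spin groups}, Duke Math. J. \textbf{129} (2005), 249--290.

\bibitem{wood} J.~A. Wood, \emph{Spinor groups and algebraic coding theory}, J. Combin. Theory Ser. A \textbf{51} (1989), 277--313.

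\end{thebibliography}

\end{document}
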